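\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\newcommand{\T}{\mathbf T}\newcommand{\D}{\mathbf D}\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}\newcommand{\Z}{\mathbf Z}
\newcommand{\BMO}{\mathrm{BMO}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\av}[1]{\langle #1\rangle}\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\adj}{adj}\DeclareMathOperator{\tr}{tr}
\newtheorem{thmL}{Theorem}\renewcommand{\thethmL}{\Alph{thmL}}
\newtheorem{corL}[thmL]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Interpolation of Hardy spaces with matrix weights}
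\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when two analytic Hardy spaces on the circle with matrix weights interpolate in the same way as the Lebesgue spaces containing them. This extends the theorems of Cwikel--McCarthy--Wolff and Kisliakov--Xu to non-commuting weights. Both $K$-closedness and stability under a single real or complex method are equivalent to a BMO condition on the singular values of the quotient of the outer factors. This condition holds exactly when one outer matrix function turns the couple into a direct sum of $K$-closed scalar couples.

For arbitrary function lattices we reduce $K$-closedness completely to the scalar case. As an application, every matrix Muckenhoupt weight is equivalent to a diagonal weight in a bounded analytic frame.
\end{abstract}
\maketitle

\subsection*{Notation}
We fix $n\ge1$ and write $\T$ and $\D$ for the unit circle and disc. The Poisson integral of $h$ at $z\in\D$ is $\av{h}_z$, and its mean over an arc $J$ is $\av h_J$. The quantity
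\[
\|b\|_*:=\sup_{z\in\D}\av{|b-\av b_z|}_z
\]
is equivalent to the BMO seminorm \cite[Chapter VI]{Ga81}. Functions in the Smirnov class $N^+$ are identified with their boundary values. A vector or matrix function is said to lie in $N^+$ or $H^\infty$ when its entries do. We use $|\cdot|$ for the Euclidean norm, $\|\cdot\|_1$ for the $\ell^1$ norm on $\R^n$, and $\|A\|=s_1(A)\ge\dots\ge s_n(A)$ for the singular values of a matrix. The symbols $\lesssim$ and $\eqsim$ denote estimates up to constants. We follow \cite{BL76} for interpolation theory.

\section{Introduction}

\subsection{Weighted Hardy spaces}
A \emph{weight} is a positive function $w$ on $\T$ with $\log w\in L^1$. For $0<p\le\infty$, let $L^p(w)$ have the quasi-norm $\|wf\|_{L^p}$, and let $H^p(w):=L^p(w)\cap N^+$. By Jones' theorem \cite{Jo83}, the unweighted Hardy spaces interpolate like the Lebesgue spaces, including at the endpoint $p=\infty$. For the real method this is explained by $K$-closedness, see \cite{Pi92}. A couple of subspaces $(H_0,H_1)$ is \emph{$K$-closed} in $(L_0,L_1)$ if
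\begin{equation}\label{eq:K}
K(t,f;H_0,H_1)\le C_K\,K(t,f;L_0,L_1),\qquad f\in H_0+H_1,\ t>0.
\end{equation}

For weighted spaces there is an obstruction. Cwikel, McCarthy, and Wolff \cite{CMW92} proved that $H^p(w_0^{1-\theta}w_1^\theta)$ is an interpolation space of exponent $\theta$ for $(H^p(w_0),H^p(w_1))$ if and only if
\begin{equation}\label{eq:scalar}
\log(w_1/w_0)\in\BMO.
\end{equation}
Kisliakov and Xu \cite{KX94} showed that \eqref{eq:scalar} also governs $K$-closedness and the real and complex methods for different exponents. The theory was then developed for general function lattices by Kalton \cite{Ka95}, Kisliakov \cite{Ki99}, and Rutsky \cite{Ru18}.

\subsection{Matrix weights}
A \emph{matrix weight} is a measurable $W:\T\to\C^{n\times n}$, positive definite a.e., such that $\log\|W\|$ and $\log\|W^{-1}\|$ are integrable. Such weights are basic in multivariate prediction theory \cite{WM57}. We give $L^p(W)$ the quasi-norm $\||Wf|\|_{L^p}$ and put $H^p(W):=L^p(W)\cap N^+$.

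Two matrix weights can be diagonalized simultaneously at each point. As a result, their Lebesgue spaces interpolate to $L^{p_\theta}(W_\theta)$, see \cite{CCE25}, where
\[
\frac1{p_\theta}=\frac{1-\theta}{p_0}+\frac{\theta}{p_1},\qquad W_\theta^2:=W_0(W_0^{-1}W_1^2W_0^{-1})^\theta W_0 .
\]
The diagonalizing frame is merely measurable, so this says nothing about Hardy spaces. The vector-valued results of \cite{KX94,Ka95,Ru18} concern lattices, and so cover weights that are diagonal in a fixed basis. If $W_j$ is a matrix $A_{p_j}$ weight with $1<p_j<\infty$, one can use the Riesz projection \cite{TV97,Vo97}. For general pairs, to our knowledge, no analogue of \eqref{eq:scalar} has been found. The obvious candidate fails: for $W_0=I$ and $n=2$, the condition $\log W_1\in\BMO$ is neither necessary nor sufficient (Proposition~\ref{prop:examples}).

\subsection{Main results}
Call a matrix function $F$ \emph{outer} if $F,F^{-1}\in N^+$. Every matrix weight $W_j$ has an outer factor $F_j$ with $F_j^*F_j=W_j^2$ on $\T$. For $y\in\D$ and a.e.\ $y\in\T$ we set
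\[
\lambda_k(y):=\log s_k\big(F_1(y)F_0(y)^{-1}\big),\qquad \lambda:=(\lambda_1,\dots,\lambda_n),
\]
and we define
\[
[W_0,W_1]:=\sup_{z\in\D}\av{\|\lambda-\lambda(z)\|_1}_z .
\]
This is finite precisely when each $\lambda_k|_{\T}$ lies in BMO \emph{and} $\lambda_k(z)-\av{\lambda_k}_z$ is bounded in $\D$. For $n=1$ the latter difference vanishes and we recover \eqref{eq:scalar}.

\begin{thmL}\label{thm:A}
Let $W_0,W_1$ be matrix weights and let $0<p_0,p_1\le\infty$. Put $L_j:=L^{p_j}(W_j)$ and $H_j:=H^{p_j}(W_j)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $(H_0,H_1)$ is $K$-closed in $(L_0,L_1)$;
\item $(H_0,H_1)_{\theta,q}=(L_0,L_1)_{\theta,q}\cap N^+$ for some, or all, $\theta\in(0,1)$ and $q\in(0,\infty]$;
\item $[W_0,W_1]<\infty$;
\item there are an outer matrix function $V$ and weights $w_k$ with $\log w_k\in\BMO$ such that, a.e.\ on $\T$ and for all $\xi\in\C^n$,
\[
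|W_0\xi|\eqsim|V\xi|,\qquad |W_1\xi|\eqsim|\diag(w_1,\dots,w_n)V\xi|.
\]
\end{enumerate}
If $p_0,p_1\ge1$ are not both infinite, these are also equivalent to:
\begin{enumerate}[(i),start=5]
\item $[H_0,H_1]_\theta=H^{p_\theta}(W_\theta)$ for some, or all, $\theta\in(0,1)$;
\item $H^{p_\theta}(W_\theta)$ is an interpolation space of exponent $\theta$ for $(H_0,H_1)$ for some, or all, $\theta\in(0,1)$.
\end{enumerate}
The best constant in \eqref{eq:K} satisfies $1+\log C_K\eqsim1+[W_0,W_1]$, with constants depending only on $n,p_0,p_1$.
\end{thmL}

Equalities of spaces include the equivalence of the quasi-norms. Theorem~\ref{thm:general} extends this result to all BMO-regular couples of lattices.

The rigidity in (iv) persists without any regularity of the lattices. For a lattice $X$ as in Definition~\ref{def:lattice}, let $X(W)$ have the quasi-norm $\||Wf|\|_X$, and let $X(W)_A:=X(W)\cap N^+$. Let $[W_0,W_1]_\circ$ be defined like $[W_0,W_1]$, with $\lambda_k$ replaced by
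\[
\mu_k:=\lambda_k-\tfrac1n(\lambda_1+\dots+\lambda_n).
\]

\begin{thmL}\label{thm:B}
Let $X_0,X_1$ be arbitrary lattices and let $W_0,W_1$ be matrix weights. Then $(X_0(W_0)_A,X_1(W_1)_A)$ is $K$-closed in $(X_0(W_0),X_1(W_1))$ if and only if
\begin{enumerate}[(a)]
\item $[W_0,W_1]_\circ<\infty$, and
\item for each $k$, the scalar couple $((X_0)_A,X_1(e^{\lambda_k})_A)$ is $K$-closed in $(X_0,X_1(e^{\lambda_k}))$.
\end{enumerate}
In this case, multiplication by an outer matrix function maps the couple isomorphically onto the direct sum of the couples in (b).
\end{thmL}

Under mild assumptions on the lattices, condition (b) is characterized in \cite{Ru18}. Our methods also give a structural statement about Muckenhoupt weights.

\begin{corL}\label{cor:C}
Let $W$ be a matrix $A_p$ weight on $\T$, $1\le p\le\infty$. There is a $V\in\GL_n(H^\infty)$ such that
\[
|W\xi|\eqsim|\diag(s_1(W),\dots,s_n(W))V\xi|
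\]
a.e.\ for all $\xi\in\C^n$. Any two such weights satisfy $[W_0,W_1]<\infty$.
\end{corL}

For sufficiency we follow the scalar scheme: the corona theorem, as in \cite{CMW92}, combined with BMO majorants, as in \cite{Ka95,Ki99}. The other two parts need new arguments. For necessity, we decompose an outer frame for $W_\theta$ along the $K$-functional and expand its determinant. Each term is small unless both the boundary values of $\lambda$ and $\lambda(z)$ are close to the index of that term. For (iv), we put $F_1F_0^{-1}$ into Smith normal form over $H^\infty$, using theorems of Treil and Su\'arez. This last step gives no control of the constants.

\subsection*{Organization}
\begin{itemize}
\item Section~\ref{sec:pairs} collects pointwise facts about two matrix weights.
\item Sections~\ref{sec:suff} and~\ref{sec:nec} prove the sufficiency and the necessity of our condition.
\item Section~\ref{sec:diag} constructs the analytic diagonalization.
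\item Section~\ref{sec:proofs} completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.
\item Section~\ref{sec:appl} contains Corollary~\ref{cor:C}, the examples, and an application to directional function spaces.
\end{itemize}

\section{Pairs of matrix weights}\label{sec:pairs}

\subsection{Outer factors}
A function in $N^+$ that is bounded on $\T$ lies in $H^\infty$. Every $f\in N^+$ satisfies
\begin{equation}\label{eq:sub}
\log|f(z)|\le\av{\log|f|}_z,\qquad z\in\D,
\end{equation}
with equality for scalar outer functions. Composing with linear functionals extends \eqref{eq:sub} to vector functions, and to matrix functions with the operator norm.

By the Wiener--Masani theorem \cite{WM57}, a bounded matrix weight factors as $W^2=F^*F$ with $F\in H^\infty$ and $\det F$ outer, so that $F^{-1}\in N^+$. Dividing by a scalar outer function of modulus $\|W\|$ extends the factorization to all matrix weights. The outer factor is unique up to a constant unitary matrix on the left, so $\lambda$ is well defined. Transposition gives a factorization $W^2=EE^*$ with $E$ outer.

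On $\T$ we have $\lambda_k=\log s_k(W_1W_0^{-1})\in L^1$. Since $\sum_k\lambda_k=\log|\det F_1/\det F_0|$ is the Poisson integral of its boundary values,
\begin{equation}\label{eq:trace}
\lambda_k(z)-\av{\lambda_k}_z=\mu_k(z)-\av{\mu_k}_z .
\end{equation}
We also have $\|\mu(x)-\mu(z)\|_1\le2\|\lambda(x)-\lambda(z)\|_1$, so $[W_0,W_1]_\circ\le2[W_0,W_1]$.

We often pass to the \emph{rescaled pair} $\tW_j:=W_j/u_j$, where $u_0,u_1$ are weights. With $b:=\log(u_0/u_1)$, this adds $b$ to every $\lambda_k$ on $\T$ and adds $\av b_z$ to every $\lambda_k(z)$. Hence $\mu$ is unchanged, $\tW_\theta=W_\theta/(u_0^{1-\theta}u_1^\theta)$, and
\begin{equation}\label{eq:rescale}
\big|\av{\|\widetilde\lambda-\widetilde\lambda(z)\|_1}_z-\av{\|\lambda-\lambda(z)\|_1}_z\big|\le n\|b\|_* .
\end{equation}

\subsection{Pointwise estimates}
Fix $\theta\in(0,1)$ and put $\delta:=\min\{\theta,1-\theta\}$. Given $A_0,A_1\in\GL_n(\C)$, let $\Lambda$ be the diagonal matrix with entries $\lambda_k=\log s_k(A_1A_0^{-1})$. The singular value decomposition provides $S\in\GL_n(\C)$ with
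\begin{equation}\label{eq:S}
|A_0\xi|=|S\xi|,\qquad|A_1\xi|=|e^\Lambda S\xi|.
\end{equation}
For $A_j=W_j(x)$ we can choose $S$ measurably, and then $|W_\theta\xi|=|e^{\theta\Lambda}S\xi|$. Thus $W_\theta$ is a matrix weight, with $\det W_\theta=(\det W_0)^{1-\theta}(\det W_1)^\theta$. For $l\in\Z$ define, on $\T$,
\[
\omega_l:=\sum_{k=1}^ne^{-\delta|\lambda_k-l|}.
\]
Note that $\sum_l\omega_l\lesssim_{n,\theta}1$ and $\omega_{l+1}\le e\,\omega_l$.

\begin{lemma}\label{lem:split}
For every measurable $f:\T\to\C^n$ and $l\in\Z$ there is a measurable decomposition $f=f_0+f_1$ with
\[
|W_0f_0|+e^{-l}|W_1f_1|\le e^{-\theta l}\omega_l|W_\theta f|.
\]
\end{lemma}
\begin{proof}
Let $Sf_0$ consist of the coordinates of $Sf$ with $\lambda_k>l$, and $Sf_1$ of the others. As $|(Sf)_k|\le e^{-\theta\lambda_k}|W_\theta f|$, the left-hand side is at most $|W_\theta f|$ times
\[
\sum_{\lambda_k>l}e^{-\theta\lambda_k}+\sum_{\lambda_k\le l}e^{(1-\theta)\lambda_k-l}\le e^{-\theta l}\omega_l.\qedhere
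\]
\end{proof}

\begin{lemma}\label{lem:det}
Let $A_0,A_1,\lambda$ be as in \eqref{eq:S}. Let $\xi_1,\dots,\xi_n\in\C^n$, and let $\nu\in\Z^n$ have decreasing rearrangement $\nu^*$. Then
\begin{multline*}
|\det A_0|^{1-\theta}|\det A_1|^\theta|\det(\xi_1,\dots,\xi_n)|\\
\le n!\,e^{-\delta\|\lambda-\nu^*\|_1}\prod_{i=1}^n\big(e^{\theta\nu_i}|A_0\xi_i|+e^{-(1-\theta)\nu_i}|A_1\xi_i|\big).
\end{multline*}
\end{lemma}
\begin{proof}
Denote the $i$-th factor of the product by $\alpha_i$. The left-hand side is $|\det Y|$, where $Y$ has columns $e^{\theta\Lambda}S\xi_i$. By \eqref{eq:S},
\[
|Y_{ki}|\le\alpha_i\min\{e^{\theta(\lambda_k-\nu_i)},e^{-(1-\theta)(\lambda_k-\nu_i)}\}\le\alpha_ie^{-\delta|\lambda_k-\nu_i|}.
\]
Now expand $\det Y$, and use that $\sum_k|\lambda_k-\nu_{\pi(k)}|\ge\|\lambda-\nu^*\|_1$ for every permutation $\pi$.
\end{proof}

\section{Analytic decompositions}\label{sec:suff}

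We use the standard setting of \cite{Ka95,Ki99}.

\begin{definition}\label{def:lattice}
A \emph{lattice} is a quasi-Banach space $X$ of measurable functions on $\T$ with two properties:
\begin{itemize}
\item if $f\in X$ and $|g|\le|f|$, then $g\in X$ and $\|g\|_X\le\|f\|_X$;
\item every $f\in X$ is dominated by a weight belonging to $X$.
\end{itemize}
A couple of lattices $(X_0,X_1)$ is \emph{BMO-regular} if there is a constant $C$ such that for all non-zero $f_j\in X_j$ there are weights $u_j\ge|f_j|$ with $\|u_j\|_{X_j}\le C\|f_j\|_{X_j}$ and $\|\log(u_0/u_1)\|_*\le C$.
\end{definition}

Every couple $(L^{p_0},L^{p_1})$ is BMO-regular. Indeed, let $M$ be the Hardy--Littlewood maximal operator. For $p<\infty$, the majorant $(M|f|^{p/2})^{2/p}$ has its logarithm in BMO by \cite{CR80}, with a bound depending only on $p$. For $p=\infty$, take a constant.

From now on we write $L_j:=X_j(W_j)$ and $H_j:=X_j(W_j)_A$. The subspace $H_j$ is closed. To see this, note that a rapidly Cauchy sequence is dominated by a weight, and that $N^+$ is closed under a.e.\ convergence dominated by a weight.

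Let $X_\theta:=X_0^{1-\theta}X_1^\theta$ be the Calder\'on product. For Banach lattices, $[X_0,X_1]_\theta\subseteq X_\theta$ continuously \cite{Ca64}. Applying this to each coordinate of $Sf$ gives
\begin{equation}\label{eq:calderon}
(L_0,L_1)_{\theta,1}\subseteq[L_0,L_1]_\theta\subseteq X_\theta(W_\theta).
\end{equation}

\begin{theorem}\label{thm:suff}
Let $(X_0,X_1)$ be BMO-regular and let $\kappa:=[W_0,W_1]<\infty$.
\begin{enumerate}[(a)]
\item Every $f\in(L_0+L_1)\cap N^+$ lies in $H_0+H_1$ and satisfies \eqref{eq:K} with $C_K\le e^{C(1+\kappa)}$, where $C$ depends only on $n,X_0,X_1$.
\item If $X_0,X_1$ are Banach lattices and one of them has order continuous norm, then $[H_0,H_1]_\theta=X_\theta(W_\theta)_A$.
\end{enumerate}
\end{theorem}

The proof uses the corona theorem in the following form \cite[Chapter VIII]{Ga81}. If $h_1,\dots,h_N$ lie in the unit ball of $H^\infty$ and $\max_i|h_i|\ge\eta>0$ on $\D$, then $\sum_ib_ih_i=1$ for some $b_i\in H^\infty$ of norm at most $(2/\eta)^{C_N}$. We pass to matrices through minors, following Fuhrmann \cite{Fu68}.

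\begin{lemma}\label{lem:partition}
If $\kappa:=[W_0,W_1]<\infty$, there are matrix functions $\Pi_0,\Pi_1\in N^+$ with $\Pi_0+\Pi_1=I$ and
\[
\|W_j\Pi_jW_i^{-1}\|\le e^{C_n(1+\kappa)}\quad\text{a.e.},\qquad i,j\in\{0,1\}.
\]
\end{lemma}
\begin{proof}
Put $G:=F_1F_0^{-1}$, and let $E$ be outer with $EE^*=I+G^{-1}(G^{-1})^*$ on $\T$. The $n\times2n$ matrix $\Theta:=(E^{-1},\,E^{-1}G^{-1})$ lies in $N^+$ and satisfies $\Theta\Theta^*=I$ on $\T$. So it lies in the unit ball of $H^\infty$. The function $\tau(s):=\log(1+e^{-2s})$ is $2$-Lipschitz and $\det E$ is outer. Hence
\[
\log\det\big(\Theta(z)\Theta(z)^*\big)=\sum_k\big(\tau(\lambda_k(z))-\av{\tau(\lambda_k)}_z\big)\ge-2\kappa .
\]
By the Cauchy--Binet formula, the $n\times n$ submatrices $\Theta_J$ satisfy $\sum_J|\det\Theta_J|^2\ge e^{-2\kappa}$ on $\D$. Choose $b_J$ with $\sum_Jb_J\det\Theta_J=1$ by the corona theorem. Let $\iota_J:\C^n\to\C^{2n}$ be the coordinate embedding for which $\Theta\iota_J=\Theta_J$. Then $R:=\sum_Jb_J\iota_J\adj\Theta_J$ satisfies $\Theta R=I$ and $\|R\|_\infty\le e^{C_n(1+\kappa)}$.

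If $R_0,R_1$ are the two square blocks of $R$, the identity $\Theta R=I$ reads $R_0+G^{-1}R_1=E$. Therefore the functions $\Pi_j:=F_j^{-1}R_jE^{-1}F_0$ add up to $I$. Finally,
\[
F_j\Pi_jF_0^{-1}=R_jE^{-1},\qquad F_j\Pi_jF_1^{-1}=R_jE^{-1}G^{-1},
\]
and both blocks of $\Theta$ are contractions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
For (a), let $f=f_0+f_1$ with $f_j\in L_j$. We may assume that both terms are non-zero. Take majorants $u_j\ge|W_jf_j|$ as in Definition~\ref{def:lattice}. By \eqref{eq:rescale} we have $[\tW_0,\tW_1]\le\kappa+C$. Apply Lemma~\ref{lem:partition} to the rescaled pair. Since $|\tW_if_i|\le1$, the functions $\Pi_jf\in N^+$ satisfy $|W_j\Pi_jf|\le e^{C(1+\kappa)}u_j$. They add up to $f$, which proves (a).

In (b), we let constants depend on $\kappa$ and $\theta$. One inclusion follows from \eqref{eq:calderon}. For the other, let $f\in X_\theta(W_\theta)_A$ have norm $1$. There are weights $u_j$ with
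\[
|W_\theta f|\le u_0^{1-\theta}u_1^\theta,\qquad\|u_j\|_{X_j}\lesssim1,\qquad\|\log(u_0/u_1)\|_*\lesssim1.
\]
Let $\omega_l$ refer to the rescaled pair. The quantities $[\tW_0,e^{-l}\tW_1]$ do not depend on $l$. So Lemmas~\ref{lem:split} and~\ref{lem:partition} give $f=a_l+b_l$ with $a_l,b_l\in N^+$ and
\[
|W_0a_l|\lesssim e^{-\theta l}\omega_lu_0,\qquad|W_1b_l|\lesssim e^{(1-\theta)l}\omega_lu_1 .
\]
The function $g_l:=a_l-a_{l+1}=b_{l+1}-b_l$ satisfies both of these bounds, and $\sum_{|l|\le N}g_l=f-b_{-N}-a_{N+1}\to f$ in $H_0+H_1$. For a finite set $J\subseteq\Z$, the analytic function $\zeta\mapsto e^{(\zeta-\theta)^2}\sum_{l\in J}e^{-l(\zeta-\theta)}g_l$ shows that
\[
\Big\|\sum_{l\in J}g_l\Big\|_{[H_0,H_1]_\theta}\lesssim\Big\|u_0\sum_{l\in J}\omega_l\Big\|_{X_0}^{1-\theta}\Big\|u_1\sum_{l\in J}\omega_l\Big\|_{X_1}^{\theta}.
\]
Both factors are uniformly bounded. By order continuity, one of them tends to $0$ as $\min_{l\in J}|l|\to\infty$. Thus $\sum_lg_l$ converges to $f$ in $[H_0,H_1]_\theta$, and $\|f\|_{[H_0,H_1]_\theta}\lesssim1$.
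\end{proof}

\section{A determinant estimate}\label{sec:nec}

We derive necessity from one inequality, which is implied by each of the interpolation properties in Theorem~\ref{thm:A}. It is a variant of an inclusion studied for lattices in \cite{Ru18}. In this section, constants depend only on $n,\theta,q,X_0,X_1$.

\begin{theorem}\label{thm:nec}
Let $X_0,X_1$ be lattices. Suppose that for some $\theta\in(0,1)$, $q\in(0,\infty]$, and $C_0\ge1$,
\begin{equation}\label{eq:weak}
K(t,f;H_0,H_1)\le C_0t^\theta\|f\|_{(L_0,L_1)_{\theta,q}},\qquad f\in H_0\cap H_1,\ t>0.
\end{equation}
Then $[W_0,W_1]_\circ\lesssim1+\log C_0$. If $(X_0,X_1)$ is BMO-regular, then also $[W_0,W_1]\lesssim1+\log C_0$.
\end{theorem}

To localize at a point of the disc, we use an almost extremal function for Kalton's indicator functional \cite[Section 2]{Ka95}.

\begin{lemma}\label{lem:extremal}
Let $X$ be a lattice with quasi-triangle constant $\gamma$, and let $z\in\D$. There is a weight $u$ with $\|u\|_X\le1$ such that
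\[
\av{\log(1+|f|/u)}_z\le1+\log\gamma+\log(1+\|f\|_X),\qquad f\in X.
\]
\end{lemma}
\begin{proof}
Let $m:=\sup\{\av{\log|f|}_z:\|f\|_X\le1\}$. As $X$ contains a weight, $m>-\infty$. If $m=\infty$, choose $f_l$ in the unit ball with $\av{\log|f_l|}_z\ge l+l\log(2\gamma)$. Then $h:=\sum_{l\ge1}(2\gamma)^{-l}|f_l|$ lies in $X$ and $\av{\log h}_z=\infty$. This is impossible, because $h$ is dominated by a weight.

So we can choose $u\ge0$ in the unit ball with $\av{\log u}_z\ge m-1$, and this $u$ is a weight. It remains to subtract this inequality from $\av{\log(u+|f|)}_z\le m+\log\big(\gamma(1+\|f\|_X)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Fix $z\in\D$ and take $u_j\in X_j$ from Lemma~\ref{lem:extremal}. In the BMO-regular case, enlarge $u_0,u_1$ so that $\|\log(u_0/u_1)\|_*\lesssim1$. In both cases $\|u_j\|_{X_j}\lesssim1$, and the inequality of the lemma still holds.

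For the rest of the proof, $\lambda$ and $\omega_l$ refer to the rescaled pair, and $F_0,F_1,F_\theta$ are the outer factors of $\tW_0,\tW_1,\tW_\theta$. The spaces $L_j$ and $H_j$ are unchanged. Put
\[
c:=\lambda(z),\qquad\Omega:=\av{\|\lambda-c\|_1}_z<\infty,\qquad\Gamma:=1+\log C_0.
\]
It suffices to show that $\Omega\lesssim\Gamma$. The first assertion then follows because rescaling preserves $\mu$, and the second follows from \eqref{eq:rescale}.

By Lemma~\ref{lem:extremal}, every $g\in H_j$ satisfies
\begin{equation}\label{eq:eval}
\av{\log(1+|F_jg|)}_z\le C+\log(1+\|g\|_{L_j}),\qquad|F_j(z)g(z)|\lesssim\|g\|_{L_j}.
\end{equation}
The second inequality follows from the first, \eqref{eq:sub}, and homogeneity.

\emph{Step 1: test functions.} Let $\sigma:=1+1/q$, and let $\varphi$ be outer with
\[
|\varphi|=(1+\|\lambda-c\|_1)^{-\sigma}\min\Big\{1,\frac{N}{\|\tW_0\tW_\theta^{-1}\|+\|\tW_1\tW_\theta^{-1}\|}\Big\}
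\]
on $\T$. By dominated convergence and Jensen's inequality, we can fix $N$ so large that
\begin{equation}\label{eq:phi}
|\varphi(z)|\ge\tfrac12(1+\Omega)^{-\sigma}.
\end{equation}
Let $f^1,\dots,f^n$ be the columns of $\varphi F_\theta^{-1}$. Then $|W_jf^i|\le Nu_j$, so $f^i\in H_0\cap H_1$. Also $|\tW_\theta f^i|=|\varphi|$. Lemma~\ref{lem:split} for the rescaled pair gives
\[
e^{\theta l}K(e^{-l},f^i;L_0,L_1)\lesssim\|\varphi\omega_l\|_{L^\infty}\lesssim\sum_{k=1}^n(1+|l-c_k|)^{-\sigma}.
\]
Here we used $1+|l-c_k|\le(1+|l-\lambda_k|)(1+|\lambda_k-c_k|)$. Taking the $\ell^q$ quasi-norm in $l$, we obtain $\|f^i\|_{(L_0,L_1)_{\theta,q}}\lesssim1$.

\emph{Step 2: decomposition.} By \eqref{eq:weak} with $t=e^{-l}$, we can write $f^i=a^i_l+b^i_l$ with $a_l^i\in H_0$, $b_l^i\in H_1$, and
\[
\|a_l^i\|_{L_0}\lesssim C_0e^{-\theta l},\qquad\|b^i_l\|_{L_1}\lesssim C_0e^{(1-\theta)l}.
\]
The function $g^i_l:=a^i_l-a^i_{l+1}=b^i_{l+1}-b^i_l$ satisfies both bounds. By \eqref{eq:eval}, the series $\sum_{l\in\Z}g^i_l(z)$ converges absolutely to $f^i(z)$. Again by \eqref{eq:eval}, the functions $\alpha^i_l:=e^{\theta l}|F_0g^i_l|+e^{-(1-\theta)l}|F_1g^i_l|$ satisfy
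\begin{equation}\label{eq:alpha}
\log\alpha^i_l(z)\le C\Gamma,\qquad\av{\log\alpha^i_l}_z\le C\Gamma.
\end{equation}

\emph{Step 3: determinants.} For $\nu\in\Z^n$ define the scalar function
\[
D_\nu:=\det F_\theta\cdot\det(g^1_{\nu_1},\dots,g^n_{\nu_n})\in N^+ .
\]
By multilinearity, $\sum_\nu D_\nu(z)=\varphi(z)^n$. The identity $|\det F_\theta|=|\det F_0|^{1-\theta}|\det F_1|^\theta$ holds on $\T$. It also holds in $\D$, since these determinants are outer. Lemma~\ref{lem:det} therefore gives
\[
|D_\nu(y)|\le n!\,e^{-\delta\|\lambda(y)-\nu^*\|_1}\prod_i\alpha^i_{\nu_i}(y)
\]
both for $y=z$ and for a.e.\ $y\in\T$. Put $d_\nu:=\|c-\nu^*\|_1$. The estimate at $y=z$ and \eqref{eq:alpha} yield
\[
\log|D_\nu(z)|\le C\Gamma-\delta d_\nu .
\]
The estimate on $\T$, with \eqref{eq:sub} and \eqref{eq:alpha}, yields
\[
\log|D_\nu(z)|\le C\Gamma-\delta\av{\|\lambda-\nu^*\|_1}_z\le C\Gamma-\delta\Omega+\delta d_\nu .
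\]
Averaging these with weights $\frac23$ and $\frac13$, we find $|D_\nu(z)|\le e^{C\Gamma-\delta\Omega/3}e^{-\delta d_\nu/3}$. At most $n!$ indices share the same $\nu^*$, so $\sum_\nu e^{-\delta d_\nu/3}\lesssim1$. Summing over $\nu$ and using \eqref{eq:phi}, we arrive at
\[
(1+\Omega)^{-n\sigma}\lesssim e^{C\Gamma-\delta\Omega/3}.
\]
This forces $\Omega\lesssim\Gamma$.
\end{proof}

\section{Analytic diagonalization}\label{sec:diag}

\begin{theorem}\label{thm:diag}
If $[W_0,W_1]_\circ<\infty$, there is a $V'\in\GL_n(H^\infty)$ such that $V:=V'F_0$ satisfies
\[
|W_0\xi|\eqsim|V\xi|,\qquad|W_1\xi|\eqsim|\diag(e^{\lambda_1},\dots,e^{\lambda_n})V\xi|
\]
a.e.\ on $\T$ for all $\xi\in\C^n$.
\end{theorem}

This is a Smith normal form for $F_1F_0^{-1}$. General matrices over $H^\infty$ have such a form only up to quasi-equivalence, see \cite{No73}.

Let $\mathfrak M$ be the maximal ideal space of $H^\infty$. A \emph{hull} is the common zero set in $\mathfrak M$ of a family of functions. For a non-empty hull $Z$, let $B_Z$ be the quotient of $H^\infty$ by the ideal of all functions vanishing on $Z$. It is a Banach algebra with maximal ideal space $Z$. We need three known results.
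\begin{itemize}
\item (Treil \cite{Tr92}.) If $a,b\in H^\infty$ have no common zero on $\mathfrak M$, then $a+cb$ is invertible for some $c\in H^\infty$.
\item (Su\'arez \cite{Su94}.) The covering dimension of $\mathfrak M$ is $2$, and $\check H^2(\mathfrak M;\Z)=0$.
\item (Forster \cite{Fo74}; see also \cite{Ta76}.) The Picard group of a commutative unital complex Banach algebra with maximal ideal space $Z$ is isomorphic to $\check H^2(Z;\Z)$.
\end{itemize}
By the second result, $\check H^3(\mathfrak M,Z;\Z)=0$. The exact sequence of the pair then gives $\check H^2(Z;\Z)=0$. By the third result, every finitely generated projective $B_Z$-module of constant rank one is free.

The next lemma is proved by reduction to $2\times2$ matrices, in the spirit of Kaplansky \cite{Kap49}; see \cite{CPV23} for related results on such matrices. We call a matrix \emph{zero-free} on a set if its entries have no common zero there.

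\begin{lemma}\label{lem:column}
Let $A$ be a $k\times l$ matrix over $H^\infty$ that is zero-free on a hull $Z$. Then there is a column $\xi$ over $H^\infty$ such that $A\xi$ is zero-free on $Z$.
\end{lemma}
\begin{proof}
We may assume that $Z\neq\emptyset$. If $A\xi$ is zero-free on $Z$, its entries generate $B_Z$, so $\eta A\xi=1$ on $Z$ for some row $\eta$. Hence the conclusion holds for $A$ if and only if it holds for its transpose. We induct on $k+l$, for all hulls at once. The case $l=1$ is trivial, and so is $k=1$ by transposition.

Let $k=l=2$, and put $Z':=Z\cap\{\det A=0\}$. If $Z'$ is empty, take $\xi=e_1$. Otherwise, the entries of $A$ generate $B:=B_{Z'}$, so $\tr(AY)=1$ for some matrix $Y$ over $B$. Since $\det A=0$ in $B$, the Cayley--Hamilton identity shows that $P:=AY$ is idempotent. It has rank one at every point of $Z'$. Thus the module $PB^2$ is free, and a generator $P\zeta=AY\zeta$ is zero-free on $Z'$. Let $\xi=(\xi_1,\xi_2)$ be a lift of $Y\zeta$ to $H^\infty$.

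As $\xi$ is zero-free on $Z'$, we have $a_1\xi_1+a_2\xi_2+h=1$ with $a_1,a_2,h\in H^\infty$ and $h=0$ on $Z'$. By Treil's theorem, $\xi_1+c(a_2\xi_2+h)$ is invertible for some $c$. Then $\xi':=(\xi_1+ch,\xi_2)$ is zero-free on $\mathfrak M$ and agrees with $\xi$ on $Z'$. Since $A$ is invertible at each point of $Z\setminus Z'$, the column $A\xi'$ is zero-free on $Z$.

In the remaining cases we may assume $l\ge3$, by transposition. Write $A=(a,A')$, where $a$ is the first column. Then $A'$ is zero-free on the hull $Z\cap\{a=0\}$. By induction, so is $A'\zeta$ for some $\zeta$. The $k\times2$ matrix $(a,A'\zeta)$ is therefore zero-free on $Z$. By induction again, some combination $h_1a+h_2A'\zeta$ is zero-free on $Z$. Take $\xi=(h_1,h_2\zeta)$.
\end{proof}

\begin{proposition}\label{prop:smith}
Let $G$ be an outer $n\times n$ matrix function such that
\begin{equation}\label{eq:smith}
\sup_{z\in\D}\big|\log s_k(G(z))-\av{\log s_k(G)}_z\big|<\infty,\qquad k=1,\dots,n.
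\end{equation}
Let $g_k$ be outer with $|g_k|=s_k(G)$ on $\T$. Then $G=U\diag(g_1,\dots,g_n)V'$ for some $U,V'\in\GL_n(H^\infty)$.
\end{proposition}
\begin{proof}
We induct on $n$, the case $n=1$ being clear. The matrix $A:=G/g_1$ lies in $H^\infty$, and $\inf_{z\in\D}\|A(z)\|>0$ by \eqref{eq:smith}. By the corona theorem, $A$ is zero-free on $\mathfrak M$. Lemma~\ref{lem:column} gives a column $\xi$ such that $A\xi$, and hence $\xi$, is zero-free on $\mathfrak M$.

Any zero-free column can be mapped to $e_1$ by an element of $\GL_n(H^\infty)$. Indeed, by Treil's theorem, adding multiples of the other entries makes the first entry invertible, and this entry can then be used to clear the rest. Choose $U_1,V_1\in\GL_n(H^\infty)$ with $V_1e_1=\xi$ and $U_1A\xi=e_1$. The first column of $U_1AV_1$ is $e_1$. After column operations, which we absorb into $V_1$, we have $U_1AV_1=\diag(1,A')$ with $A'\in H^\infty$.

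Thus $U_1GV_1=\diag(g_1,G')$, where $G':=g_1A'$ is outer and $\|G'\|\lesssim|g_1|$. It follows that $s_k(G')\eqsim s_{k+1}(G)$, uniformly in $\D$ and a.e.\ on $\T$. So $G'$ satisfies \eqref{eq:smith}, and the induction hypothesis applies. The resulting diagonal entries differ from $g_2,\dots,g_n$ by invertible factors in $H^\infty$, which we absorb into $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
By \eqref{eq:trace}, the function $G=F_1F_0^{-1}$ satisfies \eqref{eq:smith}. With $U,V'$ from Proposition~\ref{prop:smith}, we have $F_0=(V')^{-1}V$ and $F_1=U\diag(g_1,\dots,g_n)V$. Now use $|W_j\xi|=|F_j\xi|$ and $|g_k|=e^{\lambda_k}$ on $\T$.
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proofs}

Theorem~\ref{thm:A} is the case $X_j=L^{p_j}$ of the following result.

\begin{theorem}\label{thm:general}
Let $(X_0,X_1)$ be a BMO-regular couple of lattices, and let $L_j=X_j(W_j)$ and $H_j=X_j(W_j)_A$. Then statements (i)--(iv) of Theorem~\ref{thm:A} are equivalent, and $1+\log C_K\eqsim_{n,X_0,X_1}1+[W_0,W_1]$.

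If $X_0,X_1$ are Banach lattices and one of them has order continuous norm, these statements are also equivalent to (v) and (vi), with $X_\theta(W_\theta)_A$ in place of $H^{p_\theta}(W_\theta)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:suff}(a), (iii) implies (i), and (ii) for all $\theta,q$. Conversely, (ii) for one pair $\theta,q$ gives \eqref{eq:weak}. Statement (i) gives \eqref{eq:weak} for $\theta=\frac12$ and $q=\infty$, with $C_0\lesssim C_K$. Hence either of them implies (iii), by Theorem~\ref{thm:nec}. The same two theorems give the estimates for $C_K$.

If (iii) holds, then $\|\lambda_k\|_*\le2[W_0,W_1]$, and Theorem~\ref{thm:diag} gives (iv) with $w_k=e^{\lambda_k}$. If (iv) holds, multiplication by $V$ is a bijection of $N^+$. It identifies $(L_0,L_1)$ with the direct sum of the couples $(X_0,X_1(w_k))$. Since $[1,w_k]=\|\log w_k\|_*<\infty$, Theorem~\ref{thm:suff}(a) with $n=1$ applies to each summand. This proves (i).

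Under the additional assumptions, (iii) implies (v) for all $\theta$ by Theorem~\ref{thm:suff}(b). For each $\theta$, (v) implies (vi), since the complex method has exponent $\theta$.

Finally, assume (vi) for one $\theta$. Fix a non-zero $g\in H_0\cap H_1$, for instance a suitable outer function times $e_1$. Let $f\in H_0\cap H_1$ and $t>0$. By the Hahn--Banach theorem there is a functional $\ell$ on $H_0+H_1$ with $|\ell|\le K(t,\cdot\,;H_0,H_1)$ and equality at $f$. The operator $\ell(\cdot)g$ has norm at most $\|g\|_{L_0}$ on $H_0$ and at most $t\|g\|_{L_1}$ on $H_1$. So (vi) gives
\[
K(t,f;H_0,H_1)\lesssim t^\theta\|f\|_{X_\theta(W_\theta)},
\]
with a constant independent of $f$ and $t$. By \eqref{eq:calderon} we obtain \eqref{eq:weak} with $q=1$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
$K$-closedness implies \eqref{eq:weak}, and hence (a) by Theorem~\ref{thm:nec}. So in both directions we may assume (a). Multiplication by the function $V$ of Theorem~\ref{thm:diag} is a bijection of $N^+$, and it identifies $(L_0,L_1)$ with the direct sum of the couples $(X_0,X_1(e^{\lambda_k}))$. The $K$-functional of a finite direct sum is equivalent to the sum of the $K$-functionals. Thus the direct sum is $K$-closed exactly when (b) holds.
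\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Muckenhoupt weights}
The formula $\rho(A,B):=\max\{\log\|AB^{-1}\|,\log\|BA^{-1}\|\}$ defines a pseudometric on $\GL_n(\C)$. For a measurable positive definite $W$, put
\[
\beta(W):=\sup_J\frac1{|J|^2}\int_J\int_J\rho(W(x),W(y))\,\mathrm dx\,\mathrm dy,
\]
where $J$ runs over all arcs. If $\beta(W)<\infty$, then $W$ is a matrix weight.

\begin{proposition}\label{prop:beta}
We have $[W_0,W_1]\lesssim_n\beta(W_0)+\beta(W_1)$.
\end{proposition}
\begin{proof}
Let $\beta:=\beta(W)<\infty$, let $F$ be the outer factor of $W$, and let $z\in\D$. Let $J_l$ be the arc of length $2^l(1-|z|)$ centred at a point of $\T$ nearest to $z$, stopping when $J_l=\T$. Choose $A_l$ with $\av{\rho(W,A_l)}_{J_l}\le\beta$. Averaging the triangle inequality over $J_l$ gives $\rho(A_l,A_{l+1})\le3\beta$. The Poisson kernel at $z$ is $\lesssim\sum_l2^{-l}|J_l|^{-1}\mathbf 1_{J_l}$, so $\av{\rho(W,A_0)}_z\lesssim\beta$.

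Applying \eqref{eq:sub} to $FA_0^{-1}$ and $A_0F^{-1}$ gives $\rho(F(z),A_0)\lesssim\beta$. Hence $\av{\rho(W,F(z))}_z\lesssim\beta$. We apply this to $W_0$ and $W_1$. The inequality $s_k(ABC)\le\|A\|s_k(B)\|C\|$ shows that
\[
|\lambda_k(x)-\lambda_k(z)|\le\rho(W_0(x),F_0(z))+\rho(W_1(x),F_1(z)),
\]
and integrating completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
In our normalization, the matrix $A_p$ condition states that a mixed $L^p$--$L^{p'}$ mean of $\|W(x)W(y)^{-1}\|$ over $J\times J$ is bounded uniformly in $J$; see \cite{Ro03,BC22}. The $L^1$ mean is then bounded as well. By symmetry in $x,y$ and $\log^+t\le t$, we get $\beta(W)<\infty$. Proposition~\ref{prop:beta} now gives the last assertion. It also gives $[I,W]<\infty$, so the first assertion is Theorem~\ref{thm:diag} with $F_0=I$.
\end{proof}

\subsection{The logarithm of the weight}
\begin{proposition}\label{prop:examples}
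There are $2\times2$ matrix weights $W,W'$ such that
\begin{enumerate}[(a)]
\item the entries of $\log W$ lie in $\BMO$, but $[I,W]=\infty$;
\item $[I,W']<\infty$, but an entry of $\log W'$ does not lie in $\BMO$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put
\[
\chi(z):=\exp\Big(-\frac{1+z}{1-z}\Big),\qquad\psi(z):=\Big(\log\frac{2e}{1-z}\Big)^{-1},\qquad b(x):=\log\frac2{|1-x|}.
\]
Then $\chi$ is inner, $b\in\BMO$, and $\psi$ is a bounded outer function with $|\psi|\eqsim(1+b)^{-1}$ on $\T$. For a non-zero row $a$, the matrix $(I+a^*a)^{1/2}$ has logarithm $\frac12\log(1+|a|^2)\,a^*a/|a|^2$.

For (a), let $W:=(I+a^*a)^{1/2}$ with $a:=(\chi,\psi)/(1-x)$. Then $\log W=\diag(b,0)+O(1)$, and $s_2(W)=1$. Suppose that $[I,W]<\infty$. Take $V\in\GL_2(H^\infty)$ from Theorem~\ref{thm:diag}, and put $v:=V^{-1}e_2$. Then $v\in H^\infty$, $\inf_\D|v|>0$, and $|Wv|\lesssim1$. On $\T$ we obtain
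\[
|\chi v_1+\psi v_2|\lesssim|1-x|,\qquad\text{and hence}\qquad|v_1|\lesssim|\psi|.
\]
Both inequalities extend to $\D$, because $1-z$ and $\psi$ are outer. As $r\uparrow1$, we get $v_1(r)\to0$ and $|v_2(r)|\lesssim(1-r+\chi(r))/\psi(r)\to0$. This is a contradiction.

For (b), let $W':=(I+a^*a)^{1/2}$ with $a:=(1,\chi)/(1-x)$. Then
\[
|W'\xi|\eqsim|1-x|^{-1}|\xi_1+\chi\xi_2|+|\xi_2|,
\]
so Theorem~\ref{thm:A}(iv) holds with $V\xi=(\xi_1+\chi\xi_2,\xi_2)$. The upper right entry of $\log W'$ is $\frac12b\chi+O(1)$. Now $|\av{b\chi}_r|\le\|b\|_*+\av b_r\chi(r)$ stays bounded as $r\uparrow1$, whereas $\av{|b\chi|}_r=\av b_r\to\infty$. Hence $b\chi\notin\BMO$.
\end{proof}

\subsection{Directional function spaces}
Lemma~\ref{lem:partition} also applies to spaces that are not defined by a weight. A directional Banach function space in the sense of Nieraeth \cite{Ni24} is a non-degenerate Banach space $\mathbf X$ of measurable $\C^n$-valued functions such that $\|hf\|_{\mathbf X}\le\|h\|_\infty\|f\|_{\mathbf X}$ for scalar $h$.

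We assume that $\mathbf X$ contains the constants and that the convex-set valued maximal operator of \cite{BC22} is bounded on it, in the sense of \cite{Ni24}. Explicitly, we use the following consequence. Every $f\in\mathbf X$ is integrable, and if $g$ is measurable and, for a.e.\ $x$,
\[
g(x)\in\mathcal K_f(x):=\{\eta\in\C^n:|\eta\cdot\xi|\le M(f\cdot\xi)(x)\text{ for all }\xi\in\C^n\},
\]
then $g\in\mathbf X$ and $\|g\|_{\mathbf X}\lesssim\|f\|_{\mathbf X}$.

\begin{corollary}
If $\mathbf X_0,\mathbf X_1$ are two such spaces over $\T$, then $(\mathbf X_0\cap N^+,\mathbf X_1\cap N^+)$ is $K$-closed in $(\mathbf X_0,\mathbf X_1)$.
\end{corollary}
\begin{proof}
Let $\mathbf X$ be one of the spaces, let $0\ne f\in\mathbf X$, and put $\varepsilon:=\|f\|_{\mathbf X}$. For a.e.\ $x$, the function $\xi\mapsto M(f\cdot\xi)(x)+\varepsilon|\xi|$ is a norm. The measurable form of John's ellipsoid theorem, see \cite{BC22}, gives a positive definite $W$ such that $|W(x)^{-1}\xi|$ is equivalent to this norm, with constants depending on $n$. Since $|f\cdot\xi|\le M(f\cdot\xi)$, we have $|Wf|\lesssim1$.

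If $|Wg|\le1$, then $g(x)$ lies within distance $C\varepsilon$ of $C\mathcal K_f(x)$. Projecting onto this convex set splits $g$ into a selection of $C\mathcal K_f$ and a function bounded by $C\varepsilon$. Thus $g\in\mathbf X$ and $\|g\|_{\mathbf X}\lesssim\|f\|_{\mathbf X}$.

Next, $\beta(W)\lesssim1$. Given an arc $J$, choose a positive definite $A$ with
\[
|A^{-1}\xi|\eqsim\sup_{J'\supseteq J}\av{|f\cdot\xi|}_{J'}+\varepsilon|\xi|.
\]
On $J$ we have $|A^{-1}\xi|\lesssim|W^{-1}\xi|\lesssim|A^{-1}\xi|+M(\mathbf 1_{3J}f\cdot\xi)$. Therefore
\[
\|A^{-1}W\|\lesssim1,\qquad\|W^{-1}A\|\lesssim1+\sum_iM(\mathbf 1_{3J}f\cdot Ae_i).
\]
Since $\av{|f\cdot Ae_i|}_{3J}\lesssim1$, the weak type $(1,1)$ bound for $M$ gives $\av{\rho(W,A)}_J\lesssim1$.

Now let $f_0+f_1\in N^+$ with $f_j\in\mathbf X_j$. We may assume that both terms are non-zero. Let $W_j$ be the weight constructed from $f_j$. Then $[W_0,W_1]\lesssim1$ by Proposition~\ref{prop:beta}. By Lemma~\ref{lem:partition}, the functions $g_j:=\Pi_j(f_0+f_1)\in N^+$ satisfy $|W_jg_j|\lesssim1$. Hence $\|g_j\|_{\mathbf X_j}\lesssim\|f_j\|_{\mathbf X_j}$, and $g_0+g_1=f_0+f_1$.
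\end{proof}

\end{document}
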